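\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\kl}{{\mathbf{k},\mathbf{l}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
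\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\can}{can}

\title{The partition functions of spin state sum models\\ in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the partition functions of the spin state sum models of Barrett and Tavares. For any crossing map the partition function is a sum of terms $(Rk)^{2-2g}$ and $P(s)(2R^2l^2)^{1-g}$, with $k$ and $l$ positive integers, and every such sum occurs. If the Frobenius form is symmetric, the model can be deformed to one built from a finite group of central type. This identifies the partition functions available on each algebra with a symmetric form. A conjecture of Tavares on commutative algebras is proved, and its non-commutative analogue is shown to be false.

The deformation theorem rests on reduction modulo a prime. The same argument answers a question of Etingof and Gelaki: a reductive group with a minimal Hopf $2$-cocycle has a torus as its identity component.
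\end{abstract}

\section{Introduction}

\subsection{What can a spin model compute?}

A state sum model places tensors on a triangulated surface and contracts them to a number, the partition function. In the models of Fukuma, Hosono and Kawai (FHK) \cite{FHK} the tensors come from an algebra $A=\bigoplus_i\Mb_{n_i}(\Cb)$ and a vertex weight $R\neq0$. The closed surface $\Sigma_g$ of genus $g$ then receives the value $\sum_i(Rn_i)^{2-2g}$.

Barrett and Tavares allow the Frobenius form $\varepsilon$ of $A$ to be non-symmetric and add a crossing map $\lambda\colon A\otimes A\to A\otimes A$. The resulting spin models depend on a spin structure $s$ through its parity $P(s)=\pm1$. Their main theorem (\cite[Theorem 4.14]{T}, \cite[Theorem 4.11]{BT}) provides central elements $\eta,\chi\in A$, with $\eta^2=\chi^2$, such that
\begin{equation}\label{eq:BT}
Z(\Sigma_g,s)=\begin{cases}R\,\varepsilon(\eta^g)&(s\text{ even})\\ R\,\varepsilon(\chi\eta^{g-1})&(s\text{ odd}).\end{cases}
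\end{equation}

This formula does not say which values can occur. A crossing solves a system of non-linear equations that includes the Yang--Baxter equation, and the classification problem is left open in \cite{T}. Our first result turns \eqref{eq:BT} into a complete list. For finite multisets $\mathbf k=\{k_i\}$ and $\mathbf l=\{l_j\}$ of positive integers, not both empty, put
\[
Z_\kl(\Sigma_g,s)=\sum_i(Rk_i)^{2-2g}+P(s)\sum_j(2R^2l_j^2)^{1-g}.
\]

\begin{theorem}\label{thm:A}
The partition function of a spin model over $\Cb$ equals $Z_\kl$ for a unique pair $(\mathbf k,\mathbf l)$, and every pair occurs. Moreover
\[
\sum_ik_i^2+2\sum_jl_j^2\le\dim A,
\]
with equality if $\varepsilon$ is symmetric.
\end{theorem}

A finer question is which pairs occur on a given algebra. We answer it for every FHK algebra, that is, whenever $\varepsilon$ is symmetric. A finite group $K$ is of \emph{central type} if it has an irreducible projective representation $W$ with $(\dim W)^2=|K|$. An action of such a group on a semisimple superalgebra $S$ produces a spin model on the algebra $(S\otimes\End W)^K$. We call it a \emph{finite model} (\S\ref{sec:finite}). Let $\mathbb Q(r)=\Mb_r(\Cb)\otimes\Cb[\xi]$, with $\xi$ odd and $\xi^2=1$, and let
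\[
S_\kl=\bigoplus_i\Mb_{k_i}(\Cb)\oplus\bigoplus_j\mathbb Q(l_j),
\]
the first summands being purely even.

\begin{theorem}\label{thm:B}
Every complex spin model with a symmetric Frobenius form can be deformed, through such models, to a finite model.

Consequently an FHK algebra $A$ carries a crossing with partition function $Z_\kl$ if and only if
\[
A\cong(S_\kl\otimes\End W)^K
\]
for some group of central type $(K,W)$ acting on $S_\kl$ by even automorphisms.
\end{theorem}

The hypothesis of symmetry cannot be removed (example \ref{ex:sl2}). The difficulty in the proof is that the symmetry group of a crossing may be an infinite algebraic group, and the twists of such groups have not been classified. Our way round this also settles \cite[Question 7.2]{EG}.

\begin{theorem}\label{thm:C}
If a complex reductive group, not necessarily connected, admits a minimal Hopf $2$-cocycle, then its identity component is a torus.
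\end{theorem}

\subsection{Earlier work and outline}

Spin theories are constructed from semisimple superalgebras by Gunningham \cite{Gun}, and from Frobenius algebras in a given symmetric category by Novak and Runkel \cite{NR}. Turzillo \cite{Tur} extends the models with crossings to pin structures, with examples from superalgebras. The two kinds of term in $Z_\kl$ are familiar from these works. The content of theorem \ref{thm:A} is that an arbitrary crossing yields nothing else.

That theorem is proved in \S\ref{sec:algebraic} by means of Deligne's theorem \cite{Del}. This follows the strategy of Etingof and Gelaki for cotriangular Hopf algebras \cite{EG}; Whistler \cite{Wh} has recently used a similar one for graph parameters. Finite models are introduced in \S\ref{sec:finite}, using the twists of finite groups classified by Movshev \cite{Mov}. The conjecture of \cite[Example 4.25]{T} is proved there.

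Theorems \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:reduction}. The closest earlier result is due to Gelaki \cite{G26}, who records \cite[Question 7.2]{EG} as open and answers it for cocycles lying in a regular family with the trivial one.

\section{Algebraic structure of spin models}\label{sec:algebraic}

\subsection{The axioms}

A \emph{planar model} consists of a non-zero finite-dimensional algebra $A$ with multiplication $m$, a linear form $\varepsilon$ for which $b=\varepsilon\circ m$ is non-degenerate, and a constant $R\ne0$. The inverse $B\in A\otimes A$ of $b$ must satisfy $R\,m(B)=1$. This makes $A$ separable, hence a direct sum of matrix algebras. The form is symmetric exactly when $\varepsilon=R\tr_A$, where $\tr_A$ is the trace in the regular representation.

The diagrams of \cite[Definition 4.5]{T} amount to the following equations.

\begin{definition}
A \emph{spin model} is a planar model with a map $\lambda\colon A\otimes A\to A\otimes A$, the \emph{crossing}, such that
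\begin{enumerate}[label=(B\arabic*),itemsep=0pt]
\item $(b\otimes\id)(\id\otimes\lambda)=(\id\otimes b)(\lambda\otimes\id)$;
\item $\lambda(m\otimes\id)=(\id\otimes m)(\lambda\otimes\id)(\id\otimes\lambda)$;
\item $\lambda^2=\id$;
\item $(\lambda\otimes\id)(\id\otimes\lambda)(\lambda\otimes\id)=(\id\otimes\lambda)(\lambda\otimes\id)(\id\otimes\lambda)$;
\item $(\id\otimes b)(\lambda\otimes\id)(\id\otimes B)=(b\otimes\id)(\id\otimes\lambda)(B\otimes\id)$.
\end{enumerate}
\end{definition}

Either side of (B5) is the curl $\varphi\colon A\to A$. With $m_4$ the product of four factors, the elements in \eqref{eq:BT} are
\begin{align*}
\eta&=m_4(\id\otimes\lambda\otimes\id)(B\otimes B),\\
\chi&=m_4(\id\otimes\lambda\otimes\id)(\varphi\otimes\id\otimes\id\otimes\varphi)(B\otimes B).
\end{align*}
The axioms and the numbers \eqref{eq:BT} involve only composition and tensor product of the structure maps. They therefore make sense in a linear monoidal category. A linear monoidal functor carries a spin model to a spin model with the same partition function, and a faithful one also reflects the axioms.

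\subsection{Superalgebras}

A semisimple complex superalgebra $S$ is a direct sum of superalgebras $\Mb(n_0|n_1)=\End(\Cb^{n_0|n_1})$ and $\mathbb Q(r)$ \cite{Wall}. Write $\pi$ for its parity automorphism. The \emph{super flip} $a\otimes a'\mapsto(-1)^{|a||a'|}a'\otimes a$ is
\begin{equation}\label{eq:superflip}
\mathrm{flip}\circ\tfrac12(\id\otimes\id+\pi\otimes\id+\id\otimes\pi-\pi\otimes\pi).
\end{equation}

\begin{lemma}\label{lem:super}
Let a superalgebra $S$, with an even form $\varepsilon$ and the super flip, be a spin model. Then its partition function is some $Z_\kl$. Each summand $\Mb(n_0|n_1)$ contributes one integer $k\le n_0+n_1$, and each summand $\mathbb Q(r)$ contributes one integer $l\le r$.

All these bounds are attained if and only if $\varepsilon=R\tr_S$. For this form the super flip is always a crossing, and $\varphi=\pi$.
\end{lemma}

\begin{proof}
Axioms (B1)--(B4) hold for any even form. The two sides of (B5) are $\pi\sigma^{-1}$ and $\pi\sigma$, where $\sigma$ is the Nakayama automorphism, so (B5) says $\sigma^2=\id$. Partition functions add over direct summands, so we may take $S$ simple.

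Let $S=\Mb(n_0|n_1)$, with grading matrix $\gamma$. Then $\varepsilon(a)=\Tr(xa)$ with $x$ even and invertible, and $\sigma(a)=x^{-1}ax$. Hence $x^2$ is scalar and $x=\kappa\tau$, where $\kappa\in\Cb^\times$ and $\tau$ is an even involution with $k=\Tr\tau\ge0$. The element $B=\sum y\otimes z=\sum_{ij}e_{ij}x^{-1}\otimes e_{ji}$ satisfies
\[
\sum yaz=\Tr(x^{-1}a)1,\qquad\sum\Tr(ay)z=x^{-1}a.
\]
So $R\,m(B)=1$ gives $\kappa=Rk$. In particular $k\ge1$ and $\varepsilon(1)=Rk^2$.

With a second copy $\sum y'\otimes z'$ of $B$ we have $\eta=\sum(-1)^{|z||y'|}yy'zz'$. For odd $y'$ the sign is absorbed by replacing $z$ with $\gamma z\gamma$. The sum over $y\otimes z$ then contains the trace of an odd matrix, and vanishes. The remaining terms give
\[
\eta=\sum\Tr(x^{-1}y')z'=x^{-2}.
\]
We have $\varphi(a)=uau$ with $u=\gamma\tau$, and the same argument gives $\chi=\sum\Tr(x^{-1}uy')z'u=x^{-2}$. Thus $Z=(Rk)^{2-2g}$.

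Let $S=\mathbb Q(r)$. Then $\varepsilon(a+a'\xi)=\Tr(xa)$ with $x=\kappa\tau\in\Mb_r(\Cb)$, and we put $l=\Tr\tau\geq 0$. Now $B$ is the product of the previous expression with $1\otimes1+\xi\otimes\xi$. Hence $\kappa=2Rl$, $l\geq1$ and $\varepsilon(1)=2Rl^2$. Also
\[
\eta=x^{-2}\sum_{i,j=0}^1(-1)^{ij}=\frac1{2R^2l^2},\qquad
\chi=x^{-2}\sum_{i,j=0}^1(-1)^{ij+i+j}=-\eta.
\]
Thus $Z=P(s)(2R^2l^2)^{1-g}$. In both cases the bound is attained exactly when $\tau=1$, which means $\varepsilon=R\tr_S$.
\end{proof}

\subsection{The category of a crossing}

A \emph{fibre functor} will mean an exact faithful linear monoidal functor to vector spaces. It is not required to respect a symmetry. We use the following form of Deligne's theorem \cite[0.5, 0.6]{Del}.

\emph{Let $\Cc$ be a symmetric tensor category over $\Cb$, generated by one object. Suppose that for each $X$ the length of $X^{\otimes r}$ grows at most exponentially in $r$. Then $\Cc\simeq\Rep(\mathcal G,\zeta)$.} Here $\mathcal G$ is an algebraic supergroup, $\zeta\in\mathcal G$ is an element with $\zeta^2=1$ whose conjugation action is the parity automorphism, and $\Rep(\mathcal G,\zeta)$ consists of the super representations on which $\zeta$ acts by parity.

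Let $M$ be a finite-dimensional space with a non-degenerate form $b$ and a map $c\in\End(M\otimes M)$ satisfying (B1), (B3) and (B4). For finite direct sums $T,T'$ of tensor powers of $M$, repeated use of $c$ gives maps $c_{T,T'}\colon T\otimes T'\to T'\otimes T$.

Fixing the incoming and outgoing basis vectors of $M$ in $c_{T,M}$ gives $(\dim M)^2$ endomorphisms of $T$, the \emph{slices}. They make $T$ a module over a free algebra. Submodules and module maps will be called \emph{transparent}: they are the subspaces and maps that pass through a crossing. Let $\Cc(M)$ be the category of subquotients of the modules $T$.

\begin{lemma}\label{lem:cat}
The map $c$ makes $\Cc(M)$ a symmetric tensor category, equivalent to some $\Rep(\mathcal G,\zeta)$, and the forgetful functor $F$ is a fibre functor. Let $\omega(X)$ be the super vector space corresponding to an object $X$. Its total dimension satisfies
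\[
\dim\omega(X)\le\dim F(X).
\]
If equality holds for $X=M$, it holds for all $X$.
\end{lemma}

\begin{proof}
The category is abelian. It is monoidal through $c_{X\otimes Y,M}=(c_{X,M}\otimes\id)(\id\otimes c_{Y,M})$.

The map $c_{T,T'}$ is built from slices acting on $T$. It therefore respects transparent subspaces of $T$ and is natural for transparent maps between their quotients. Since $c_{T,T'}=c_{T',T}^{-1}$, the same holds in $T'$. It is itself transparent by (B4). So it induces a symmetry on $\Cc(M)$.

By (B1) and (B3), the form $b$ and its inverse are transparent, so each $T$ is self-dual. Axiom (B1) also shows that the annihilator of a transparent subspace is transparent. Hence a subquotient $X_1/X_2$ has the dual $X_2^\perp/X_1^\perp$. Finally, $X^{\otimes r}$ has length at most $(\dim F(X))^r$, so Deligne's theorem applies.

Put $d=\dim\omega(X)$. Both $F$ and $\omega$ are faithful, so the same irreducible representations of the symmetric group $\mathfrak S_r$ occur in $F(X)^{\otimes r}$ and in $\omega(X)^{\otimes r}$. Each has dimension at most $(\dim F(X))^r$. The number of irreducible summands of $\omega(X)^{\otimes r}$ is at most the dimension of the commutant. The commutant is the $r$th symmetric power of the super vector space $\End\omega(X)$, so this number is at most $(r+1)^{d^2}$. Thus
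\[
d^r\le(r+1)^{d^2}(\dim F(X))^r
\]
for all $r$, which proves the inequality.

The difference $\dim F-\dim\omega$ is non-negative and additive on exact sequences. If it vanishes on $M$, it vanishes on every $T$, and so on every subquotient.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
Apply lemma \ref{lem:cat} to $(A,b,\lambda)$. The multiplication is transparent by (B2). So are $1=R\,m(B)$ and $\varepsilon=b(\cdot,1)$. Hence $A$ is a spin model in $\Cc(A)$, whose crossing is the symmetry. Its image $S=\omega(A)$ is a superalgebra as in lemma \ref{lem:super}, with the same partition function. Therefore $Z=Z_\kl$ and
\begin{equation}\label{eq:chain}
\sum_ik_i^2+2\sum_jl_j^2\le\dim S\le\dim A.
\end{equation}
The left-hand side is $R^{-2}Z(\Sigma_0)=\varepsilon(1)/R$. This equals $\dim A$ if $\varepsilon$ is symmetric.

For even $s$ we have $R^{2g-2}Z=\sum t^{1-g}$, where $t$ runs over the numbers $k_i^2$ and $2l_j^2$. This function of $g$ determines the multiset of the $t$. A square is never twice a square, so it determines $(\mathbf k,\mathbf l)$. Every pair is realised by $S_\kl$.
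\end{proof}

Real models are covered by complexification. For symmetric forms the proof gives more.

\begin{definition}
A \emph{presentation} $(G,F,S)$ of a spin model consists of a semisimple superalgebra $S$, a closed group $G\subset\GL(S)$ of even automorphisms, and a dimension-preserving fibre functor $F$ on $\Rep G$. The model must be the image under $F$ of $S$, taken with the form $R\tr_S$ and the super flip.
\end{definition}

\begin{proposition}\label{prop:pres}
Every spin model with a symmetric form has a presentation. In any presentation $G$ can be replaced by a closed subgroup so that the transparent subspaces of $F(S)$, for the map $c=F(\mathrm{flip})$, are exactly the images of the $G$-submodules of $S$.
\end{proposition}

\begin{proof}
Equality holds throughout \eqref{eq:chain}. By lemmas \ref{lem:super} and \ref{lem:cat}, $S$ has the form $R\tr_S$, its curl is $\pi$, and $F$ preserves dimensions. The curl is a morphism in $\Rep(\mathcal G,\zeta)$, and $\mathcal G$ acts faithfully on $S$. So $\zeta$ is central. It follows that $\mathcal G$ is an ordinary algebraic group $G$, and $\Cc(A)\simeq\Rep G$ as monoidal categories. This is a presentation.

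Now take any presentation, and apply lemma \ref{lem:cat} to $M=F(S)$ and $c=F(\mathrm{flip})$. The module $S$ is faithful and self-dual, so $F$ lifts to an exact symmetric functor $\Rep G\to\Cc(M)$. Its composite with $\omega$ is a symmetric fibre functor on $\Rep G$, hence isomorphic to the forgetful one.

Thus $\omega(M)=S$ is purely even, and $\Cc(M)\simeq\Rep G'$ for a group $G'$ mapping to $G$. This map is a closed embedding because $G'$ acts faithfully on $S$. The forgetful functor of $\Cc(M)$ preserves dimensions by lemma \ref{lem:cat}, and gives the required presentation.
\end{proof}

The group $G'$ plays the role of the support of a twist \cite{G15}.

\section{Finite models}\label{sec:finite}

Let $(K,W)$ be of central type. The twisted group algebra of $K$ is then $\End W$. Hence $X\otimes W\cong W^{\oplus\dim X}$ for each $K$-module $X$, and $\End W$ is the regular representation. The functor
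\[
F_W(X)=(X\otimes\End W)^K,
\]
made monoidal by the multiplication of $\End W$, is a dimension-preserving fibre functor on $\Rep K$ \cite{Mov}.

\begin{definition}
A \emph{finite model} is a spin model isomorphic to $F_W(S)$. Here $K$ acts by even automorphisms on a semisimple superalgebra $S$, taken with the form $R\tr_S$ and the super flip.
\end{definition}

The form of $F_W(S)$ is the restriction of $R\tr_S\otimes\Tr_W/\dim W$, so it is symmetric. The partition function is that of $S$.

The algebra can be read off from characters. Consider one $K$-orbit of ungraded matrix blocks of $S$, containing the block $\End U$ with stabiliser $H$. This orbit contributes $\End_H(U\otimes W)$. The character of $W$ vanishes away from the identity. So the contribution consists of matrix algebras of sizes
\[
\frac{\dim U\,\dim W\,\dim\rho}{|H|},
\]
where $\rho$ runs over the irreducible projective representations of $H$ with the cocycle of $U\otimes W$.

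Fix $R$. The spin models on $\Cb^n$ with symmetric form make up an affine algebraic set $\Xc_n$, whose coordinates are the components of $m$, $\varepsilon$, $B$ and $\lambda$. Two models are \emph{deformations} of each other if they lie in the same connected component.

\begin{lemma}\label{lem:deform}
The partition function and the isomorphism class of the algebra are constant on each connected component of $\Xc_n$. The first statement of theorem \ref{thm:B} implies the second.
\end{lemma}

\begin{proof}
Each $Z(\Sigma_g,s)$ is a polynomial on $\Xc_n$. By theorem \ref{thm:A} it takes finitely many values, so it is constant on components. The same holds for the FHK partition function $\sum_i(Rn_i)^{2-2g}$, which determines the algebra.

Suppose $A$ has a crossing with partition function $Z_\kl$, and deform it to a finite model $F_W(S)$. Make the summands $\Mb(n_0|n_1)$ of $S$ purely even. The group $K$ permutes them among themselves, so it still acts by even automorphisms, and the algebra $F_W(S)\cong A$ is unchanged. By lemma \ref{lem:super} the new superalgebra is $S_\kl$. The converse is the construction of a finite model.
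\end{proof}

The examples below do not rely on \S\ref{sec:reduction}. A \emph{bicharacter crossing} has the form $a_h\otimes a_{h'}\mapsto\beta(h,h')a_{h'}\otimes a_h$, on an algebra graded by a finite abelian group $H$.

\begin{example}[Commutative algebras]
Tavares conjectures that every partition function on $\Cb^n$ arises from direct sums of abelian group algebras with bicharacter crossings. The cases $n\le4$ are checked by computer in \cite{T}. We prove the conjecture for all $n$.

By theorem \ref{thm:A}, only the $Z_\kl$ with $\sum k_i^2+2\sum l_j^2=n$ can occur. A bicharacter with $\beta(h,h')\beta(h',h)=1$ defines a crossing on $\Cb H$ \cite[Proposition 4.18]{T}. For it $\varepsilon(1)=R|H|$ and
\[
\eta=\frac1{R^2|H|^2}\sum_{h,h'}\beta(h,h'),\qquad
\chi=\frac1{R^2|H|^2}\sum_{h,h'}\beta(h,h')\beta(h,h)\beta(h',h').
\]
Take $H=\Zb_k^2$ with a non-degenerate alternating $\beta$. Both sums equal $k^2$, so $Z=(Rk)^{2-2g}$. Take instead $H=\Zb_l^2\times\Zb_2$, with the extra factor $(-1)^{ij}$ on $\Zb_2$. The sums are $2l^2$ and $-2l^2$, so $Z=P(s)(2R^2l^2)^{1-g}$.

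Direct sums of these models realise every admissible pair. The number of partition functions on $\Cb^n$ is therefore the coefficient of $t^n$ in $\prod_{j\ge1}(1-t^{j^2})^{-1}(1-t^{2j^2})^{-1}$.
\end{example}

Some formulae printed in \cite[Examples 4.24--4.26]{T} are not of the form $Z_\kl$. The first two examples evaluate $\sum_{i,j=1}^{2r}(-1)^{ij}$ as $2r$, whereas it equals $2r^2$. The third splits a sum over a group into sums over its centre and its group of inner automorphisms, which is not valid.

\begin{example}[Matrix algebras]
On the FHK algebra $\Mb_n(\Cb)$ the partition functions are exactly
\[
e^2(Rk)^{2-2g}\quad(ek=n)\qquad\text{and}\qquad2e^2P(s)(2R^2l^2)^{1-g}\quad(2el=n),
\]
with $e$ a positive integer. Indeed, in a presentation $G$ must permute the simple summands of the superalgebra $S$ transitively, since otherwise $F(S)$ would split. The summands are therefore isomorphic, and $\dim S=n^2$ leaves only the listed cases.

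For the first family take $K=\Zb_e^2$ and $S=\Mb_k(\Cb)\otimes\Cb^K$, with $K$ acting by translation. For the second take $K=\Zb_{2e}^2$ and $S=\Mb_l(\Cb)\otimes\Cb^K$, with parity given by a translation of order two. In both cases $F_W(S)\cong\Mb_n(\Cb)$.
\end{example}

\begin{example}[Bicharacters are not enough]
Let $W$ have a basis $v_j$, $j\in\Zb_4$, and define
\[
Xv_j=v_{j+1},\qquad Yv_j=(-1)^jv_j,\qquad Jv_j=(\sqrt{-1})^{\,j}v_{-j}.
\]
Modulo scalars these matrices generate $K=D_8\times\Zb_2$, of order $16$. All its non-identity elements are traceless, so $(K,W)$ is of central type. For the purely even algebra $S=\End W^*$ we get
\[
F_W(S)=\End_K(W^*\otimes W)\cong\Cb K\cong\Cb^8\oplus\Mb_2(\Cb)\oplus\Mb_2(\Cb),
\]
with $Z=(4R)^{2-2g}$.

No bicharacter crossing on this algebra gives this partition function. The identity of $\Cb^8$ is fixed by every automorphism, so it has trivial degree in every abelian grading. A bicharacter model therefore splits as a direct sum. By theorem \ref{thm:A} its value on the even torus is then at least $2$, whereas $(4R)^0=1$.
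\end{example}

\begin{example}[Symmetry is needed]\label{ex:sl2}
The category $\Rep\mathrm{SL}_2$ has a fibre functor with $\dim F(\Cb^2)=3$ \cite{Bi}. Applied to $\End\Cb^2$, it gives a spin model on $\Mb_3(\Cb)$ with $Z=(2R)^{2-2g}$. A superalgebra with this partition function is a single $\Mb(n_0|n_1)$ containing an involution of trace $2$, so its dimension is even. Hence no nine-dimensional model with this partition function is the image of a superalgebra under a dimension-preserving functor. In particular the model has no finite deformation.
\end{example}

\section{Reduction to finite groups}\label{sec:reduction}

The plan is to reduce a fibre functor modulo a prime. Over a finite field it is forced to factor through a finite group scheme. Under a semisimplicity hypothesis this is an ordinary group of order prime to the characteristic, and it can be lifted back to $\Cb$.

\subsection{Galois algebras}

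Let $\Gamma\subset\GL(V)$ be a closed subgroup scheme over a field, with coordinate ring $\Oc(\Gamma)$. Let $\Gamma$ act on a non-zero algebra $\Bc$ by automorphisms, with coaction $\delta$. The algebra is \emph{Galois} if
\[
\can\colon\Bc\otimes\Bc\to\Bc\otimes\Oc(\Gamma),\qquad a\otimes a'\mapsto\delta(a)(a'\otimes1),
\]
is bijective. Its invariants are then scalars. We use three standard facts \cite{Ul,Sch}.

\begin{enumerate}[label=(G\arabic*),itemsep=2pt]
\item $F(X)=(X\otimes\Bc)^\Gamma$ is a fibre functor on $\Rep\Gamma$, and every fibre functor arises in this way.
\item Every equivariant right $\Bc$-module $E$ equals $E^\Gamma\otimes\Bc$. In particular $\Bc$ has no non-zero proper $\Gamma$-stable ideal. Also $F(X)\otimes\Bc\to X\otimes\Bc$ is bijective, and so is given by an invertible matrix $U_X$ over $\Bc$.
\item The $U_X$ are natural in $X$ and their entries span $\Bc$. They satisfy $U_{X\otimes Y}=U_XU_Y$, the factors acting in different tensor positions, and $\delta(U_X)=\rho_X^{-1}U_X$, where $\rho_X$ is the matrix of the representation.
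\end{enumerate}

Naturality for the evaluation map gives $U_X^{-1}=E^{-1}(U_{X^*})^{\mathrm t}$, where $E$ is the matrix of $F(\mathrm{ev})$. So $\Bc$ is generated by the entries of $U_V$ and $U_V^{-1}$. From (G3) we also get
\begin{equation}\label{eq:can}
\can\Big(\sum_a(U_X)_{ia}\otimes(U_X^{-1})_{aj}\Big)=1\otimes(\rho_X^{-1})_{ij}.
\end{equation}

Put $c_{X,Y}=F(\mathrm{flip})$ and $\Rc_{X,Y}=\mathrm{flip}\circ c_{X,Y}\in\End(F(X)\otimes F(Y))$. Slices and transparency are defined as before, using $c_{X,V}$.

\begin{lemma}\label{lem:centre}
A linear map $f\colon F(X)\to F(X')$ is transparent if and only if the matrix $N=U_{X'}fU_X^{-1}$ has central entries. If the centre of $\Bc$ consists of scalars, every transparent map is the image of a $\Gamma$-map.
\end{lemma}

\begin{proof}
Naturality for the flip reads $U_XU_V=U_VU_X\Rc_{X,V}$. Hence
\[
U_V^{-1}NU_V=U_{X'}\,\Rc_{X',V}\,f\,\Rc_{X,V}^{-1}\,U_X^{-1}.
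\]
This equals $N$ exactly when $f$ is transparent. It also equals $N$ exactly when the entries of $N$ commute with those of $U_V$, that is, when they are central. Finally $\delta(N)=\rho_{X'}^{-1}N\rho_X$. So if $N$ has scalar entries it is a $\Gamma$-map, and $f=F(N)$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $K\subset\Gamma$ be a finite subgroup scheme. Suppose there is an equivariant algebra map from $\Oc(\Gamma/K)$ to the centre of $\Bc$. Then $F$ is restriction to $K$ followed by the fibre functor of a $K$-Galois algebra.
\end{lemma}

\begin{proof}
Let $\mathfrak m\subset\Oc(\Gamma/K)$ be the ideal of the base point and put $\Bc'=\Bc/\mathfrak m\Bc$. By faithfully flat descent, taking the fibre at this point is an equivalence from equivariant $\Oc(\Gamma/K)$-modules to $K$-modules. Hence $(X\otimes\Bc)^\Gamma=(X\otimes\Bc')^K$ for every $\Gamma$-module $X$, compatibly with products. In particular the $K$-invariants of $\Bc'$ are the scalars.

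The canonical map of $\Bc'$ is surjective by \eqref{eq:can}. For a finite group scheme, surjectivity implies bijectivity \cite{KT}.
\end{proof}

\subsection{Reduction modulo a prime}\label{sec:modp}

Let $V=\Cb^n$ and let $F$ be a dimension-preserving fibre functor on $\Rep\GL(V)$. A \emph{word} is a tensor product of copies of $V$ and $V^*$. Choose bases of $F(V)$ and $F(V^*)$; they give a basis of $F(T)$ for every word $T$.

Let $\Lambda\subset\Cb$ be a finitely generated ring containing the entries of the images under $F$ of the evaluation, coevaluation and flip maps of $V$ and $V^*$. By Cassels' theorem \cite{Cas}, $\Lambda$ embeds in the $p$-adic integers for infinitely many primes $p$. Fix one with $p>n$. In this section $\Zb_p$ and $\Qb_p$ denote the $p$-adic integers and numbers.

Let $\Fb$ be the algebraic closure of $\Fb_p$ and $\mathfrak o$ its ring of Witt vectors. As $\mathfrak o$ has the cardinality of the continuum, we may arrange
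\[
\Lambda\subset\Zb_p\subset\mathfrak o\subset\Cb.
\]
Matrices over $\Lambda$ can then be reduced modulo $p$.

\begin{proposition}\label{prop:modp}
There is a dimension-preserving fibre functor $\bar F$ on the representations of $\GL_n$ over $\Fb_p$ such that, in suitable bases, the maps $\bar F(\mathrm{flip})$ between words are the reductions of the maps $F(\mathrm{flip})$.
\end{proposition}

The point is that the Galois algebra does not collapse modulo $p$. To show this we use the splitting property of Steinberg modules. This device goes back to Haboush \cite{Hab} and is used for tensor categories in \cite{Cou}.

\begin{proof}
Regard the words as $\Zb_p$-lattices, and let $M_T$ be the $\Zb_p$-span of the basis of $F(T)$. By the first fundamental theorem of invariant theory \cite{DP}, the equivariant maps between words are spanned over $\Zb_p$ by composites of flips, evaluations and coevaluations. So $F$ carries them to maps between the lattices $M_T$.

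Thus $T\mapsto M_T$ extends to a monoidal functor on direct summands of sums of words. Inverting $p$ gives a fibre functor on $\Rep\GL_n$ over $\Qb_p$. Let $\Bc$ be its Galois algebra, and let $\Bc_0$ be the $\Zb_p$-span of the entries of the $U_T$.

Then $\Bc_0$ is an equivariant subring with $\Bc_0[1/p]=\Bc$, and it contains the entries of the $U_T^{-1}$. Its canonical map is surjective by \eqref{eq:can}. It is injective because $\Bc_0$ is torsion-free. Hence $\Bc_0/p\Bc_0$ is Galois over $\Fb_p$, provided it is non-zero.

Suppose it is zero, so that $1/p\in\Bc_0$. The entries of $U_T$ define an equivariant map $\mu\colon T^*\otimes M_T\to\Bc_0$, where $M_T$ has the trivial action. For some finite sum of words $T$, its image contains $1/p$. Put $L=\mu^{-1}(p^{-1}\Zb_p)$. We obtain an exact sequence of equivariant lattices
\[
0\longrightarrow L_0\longrightarrow L\xrightarrow{\ p\mu\ }\Zb_p\longrightarrow0.
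\]

We use the following facts from \cite[Part II]{Jan}. The Steinberg module $\St$ over $\Fb_p$, of highest weight $(p^r-1)(n-1,\dots,1,0)$, is both a Weyl module and a dual Weyl module. It is a direct summand of a tensor product of exterior powers of $V$. As $p>n$, it is thus a summand of some $V^{\otimes d}$, and the corresponding idempotent lifts to $\Zb_p$. We write $\St$ for the lift as well.

For large $r$, adding the highest weight of $\St$ to any weight of $L_0$ gives a dominant weight. By the tensor identity and Kempf vanishing, $L_0\otimes\St$ then has a good filtration modulo $p$. So $\Ext^1(\St,L_0\otimes\St)$ vanishes modulo $p$. Over $\Zb_p$ this group is finitely generated, so it vanishes by Nakayama's lemma.

The identity of $\St$ therefore lifts to an equivariant map $\St\to L\otimes\St\subset T^*\otimes M_T\otimes\St$. Expand it in a basis $v_j$ of $M_T\subset(T\otimes\Bc)^{\GL_n}$. This gives equivariant maps of lattices $t_j\colon T\otimes\St\to\St$ such that, in $\St\otimes\Bc$,
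\[
\sum_jt_j(v_j\otimes y)=p^{-1}y\qquad(y\in\St).
\]
Extend this identity to $y\in\St\otimes\Bc$ by right $\Bc$-linearity, and take $y\in M_{\St}$. It becomes
\[
p^{-1}y=\sum_jF(t_j)(v_j\otimes y)\in M_{\St}.
\]
Hence $M_{\St}=pM_{\St}$, and so $M_{\St}=0$. This contradicts the faithfulness of $F$.

Let $\bar F$ be the fibre functor of $\Bc_0/p\Bc_0$. The reduction of $U_T$ is invertible and has invariant columns. It therefore identifies $M_T/pM_T$ with the value of $\bar F$ on the word $T$, naturally and monoidally.

The exterior powers of $V$ and $V^*$ are cut out of words by idempotents over $\Zb_p$, so $\bar F$ preserves their dimensions. They generate the Grothendieck ring, so $\bar F$ preserves all dimensions.
\end{proof}

\subsection{Finite support}

\begin{proposition}\label{prop:support}
Let $\bar F$ be a dimension-preserving fibre functor on $\Rep\GL_n$ over $\Fb_p$. Over $\Fb$ it is the composite of restriction to a finite subgroup scheme $K\subset\GL_n$ with the fibre functor $F_W$ of a $K$-Galois algebra of the form $\End W$.
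\end{proposition}

\begin{proof}
Let $V^{[r]}$ be the representation $g\mapsto g^{[r]}$, in which all matrix entries are raised to the power $p^r$. Every $\bar F(V^{[r]})$ has dimension $n$. After a choice of bases, the operators $\Rc_{V^{[r]},V}$ all lie in the finite set $\GL_{n^2}(\Fb_p)$. Two of them coincide, say for $r<r'$. So there is a transparent isomorphism $\bar F(V^{[r]})\to\bar F(V^{[r']})$.

By lemma \ref{lem:centre}, it gives an invertible matrix $N$ over the centre of the Galois algebra. Its entries define an algebra map from $\Oc(\GL_n)$ to the centre. This map is equivariant for the action
\[
g\cdot x=g^{[r']}\,x\,(g^{[r]})^{-1}.
\]
Over $\Fb$ this action is transitive by Lang's theorem. The stabiliser $K_0$ of the identity matrix is finite, since its points form $\GL_n(\Fb_{p^{r'-r}})$. The variety acted on is reduced, so it equals $\GL_n/K_0$. By lemma \ref{lem:descent}, $\bar F$ comes from a $K_0$-Galois algebra.

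Choose a finite subgroup scheme $K$ of least order such that $\bar F$ comes from a $K$-Galois algebra $\Bc$. This algebra has dimension $|K|$. Let $C$ be its centre. If $I\subset C$ is a non-zero $K$-stable ideal, then $I\Bc=\Bc$ by (G2). Since $\Bc$ is a finite faithful $C$-module, $I=C$.

The orbit of a point of $\operatorname{Spec}C$ is a closed $K$-stable subscheme. Hence $C=\Oc(K/K')$ for a subgroup scheme $K'$. Lemma \ref{lem:descent} and the choice of $K$ give $C=\Fb$.

Let $W$ be a simple $\Bc$-module of least dimension $d$. The coaction induces an algebra map $\Bc\to\End W\otimes\Oc(K)$. Its kernel is $K$-stable, so it is zero. Thus $\Bc$ satisfies the polynomial identities of $d\times d$ matrices, and no non-zero quotient satisfies those of smaller matrices. By the Artin--Procesi theorem \cite{Pro}, such a ring is an Azumaya algebra over its centre. Hence $\Bc=\End W$.
\end{proof}

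The last three paragraphs of the proof recover a known description of twists of finite group schemes; compare \cite{Gsch}.

\subsection{Group schemes of central type}

There is a constant $j(n)$ such that every finite subgroup of $\GL_n(\Fb)$ of order prime to $p$ has a characteristic abelian subgroup of index at most $j(n)$. Indeed, such a group lifts to $\GL_n(\Cb)$, where Jordan's theorem gives an abelian subgroup of bounded index. The Chermak--Delgado theorem \cite[Theorem 1.41]{Is} then gives a characteristic one.

\begin{proposition}\label{prop:constant}
For each $n$ there is a number $p_0$ with the following property. Let $p>p_0$ and $V=\Fb^n$, and let $K\subset\GL(V)$ be a finite subgroup scheme with a Galois algebra $\End W$. If $V$ is a semisimple $K$-module, then $K$ is an ordinary finite group of order prime to $p$.
\end{proposition}

\begin{proof}
We take $p_0\ge\max(2,n,j(n))$ and enlarge it once below. The action on $\End W$ is faithful by \eqref{eq:can}. It defines a central extension $\hat K$ of $K$ by $\mathbb G_m$, acting on $W$. Say that a $\hat K$-module has \emph{weight one} if $\mathbb G_m$ acts by the standard character. For such a module $Y$, apply (G2) to $Y\otimes W^*$. It shows that
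\begin{equation}\label{eq:weightone}
\text{every module of weight one is a direct sum of copies of }W.
\end{equation}

\emph{Step 1: the Lie algebra is abelian.} For a Lie subalgebra $\mathfrak k\subset\End V$ put
\[
\mathfrak s=[\mathfrak k,\mathfrak k],\qquad\mathfrak r=\{x\in\mathfrak s:\Tr(x\mathfrak k)=0\}.
\]
In characteristic zero, $\mathfrak r$ is the nilpotent radical of $\mathfrak k$ \cite[\S\S5--6]{Bou}, and the following hold.
\begin{itemize}[itemsep=0pt]
\item Any product of $n$ elements of $\mathfrak r$ is zero.
\item If $\mathfrak r=0$, then $\mathfrak s$ is perfect, its trace form is non-degenerate, and its central extensions split.
\end{itemize}
For fixed $n$ these are first-order statements about an algebraically closed field. By the Lefschetz principle they hold over $\Fb$ once $p_0$ is large enough.

Take $\mathfrak k=\Lie K$. Then $\mathfrak s$ and $\mathfrak r$ are $K$-submodules of $\End V$. For each simple summand $V_i$ of $V$, the space $\mathfrak rV_i$ is a proper submodule of $V_i$. So $\mathfrak r=0$. The derived algebra of the preimage of $\mathfrak s$ in $\Lie\hat K$ is then a $K$-equivariant lift of $\mathfrak s$.

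Let $x_i$ and $x^i$ be dual bases of $\mathfrak s$ for the trace form. Through the lift, the Casimir element $\Omega=\sum x_ix^i$ acts naturally on $\hat K$-modules, by module maps. It acts on $W$ by a scalar. By \eqref{eq:weightone} it acts on $V\otimes W$ by the same scalar. Expanding this action gives
\[
2\sum_ix_i|_V\otimes x^i|_W=-\Omega|_V\otimes\id.
\]
The $x_i|_V$ are linearly independent, so each $x^i|_W$ is a scalar. Thus $\mathfrak s$ acts trivially on $\End W$, and $\mathfrak s=0$.

\emph{Step 2: the identity component is diagonalisable.} The unital algebra $\mathfrak a\subset\End V$ generated by $\mathfrak k$ is commutative and $K$-stable. As $p>n$, its nilradical is the kernel of the trace form on $\mathfrak a$, and so is $K$-stable too. It preserves each $V_i$ and is therefore zero, as before.

So $\mathfrak k$ has no non-zero nilpotent element, and $K$ has no subgroup $\alpha_p$. A connected group scheme over $\Fb$ without such a subgroup is diagonalisable \cite[IV, \S3]{DG}. Hence $D=K^\circ$ is diagonalisable, its character group $D^\vee$ is a $p$-group, and $K=D\rtimes K(\Fb)$.

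\emph{Step 3: the weights of $W$.} The commutator in the preimage $\hat D$ of $D$ defines a homomorphism $D\to D^\vee$. This is trivial because $D$ is connected. So $\hat D$ is commutative, hence diagonalisable. Its characters of weight one form a $D^\vee$-torsor $\Psi$, on which $K(\Fb)$ acts.

The modules of weight one are the modules over a crossed product of $\Fb^\Psi$ by $K(\Fb)$. By \eqref{eq:weightone}, this crossed product is a matrix algebra. So $K(\Fb)$ is transitive on $\Psi$. Moreover the corner at a point of $\Psi$ is a matrix algebra, and it is a twisted group algebra of the stabiliser $H$.

A cocycle with values in $\Fb^\times$ is cohomologically trivial on a Sylow $p$-subgroup. A twisted group algebra over $\Fb$ can therefore be semisimple only if the order of the group is prime to $p$. Hence $p\nmid|H|$.

\emph{Step 4: there is no element of order $p$.} The group $K(\Fb)$ permutes the weights of $D$ on $V$. These generate $D^\vee$ and number at most $n$. The kernel $K_1$ of this permutation action has index prime to $p$ and centralises $D$. It acts on $\Psi$ by translations, which gives a homomorphism $K_1\to D^\vee$. Its kernel $N$ lies in $H$, so $p\nmid|N|$. Thus $K_1=N\Pi$, where $\Pi$ is a Sylow $p$-subgroup of $K(\Fb)$.

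Let $N_0$ be a characteristic abelian subgroup of $N$ of index at most $j(n)$. The group $\Pi$ permutes the fewer than $p$ weights of $N_0$ on $V$, so it fixes them and centralises $N_0$. It also acts trivially on $N/N_0$, which has fewer than $p$ elements. By coprime action, $\Pi$ centralises $N$.

So $\Pi$ is normal in $K(\Fb)$. It is centralised by $D$, and hence is normal in $K$. Its fixed vectors form a non-zero submodule of each $V_i$. Therefore $\Pi$ acts trivially on $V$, and $\Pi=1$.

Finally, $|D^\vee|=|\Psi|$ is a power of $p$ that divides $|K(\Fb)|$. Hence $D=1$.
\end{proof}

\subsection{Return to characteristic zero}\label{sec:return}

Take $F$ and $\Lambda$ as in \S\ref{sec:modp}, with $p>p_0$. Propositions \ref{prop:modp} and \ref{prop:support} give $K$ and $W$. The functor $F_W$ preserves dimensions, by \eqref{eq:weightone}. By lemma \ref{lem:centre}, we have:

\begin{enumerate}[label=(R\arabic*)]
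\item If a transparent map between images of words has entries in $\Lambda$, its reduction is the image under $F_W$ of a unique $K$-map.
\end{enumerate}

Let $e$ be a transparent idempotent on some $F(T)$ whose image $E$ is simple under the slices. By Burnside's theorem the slices generate $\End E$. Before choosing $p$, adjoin to $\Lambda$ the entries of a change of basis adapted to $e$ and of its inverse. Adjoin also the coefficients expressing the matrix units of $\End E$ as polynomials in the slices. The reduction of $E$ is then simple too. Since $F_W$ carries submodules to transparent subspaces, we have:

\begin{enumerate}[label=(R\arabic*),start=2]
\item The reduction of $e$ comes from a $K$-idempotent whose image is a simple module of dimension $\dim E$.
\end{enumerate}

Applying (R2) to the simple summands of $F(V)$, and then proposition \ref{prop:constant}, gives:

\begin{enumerate}[label=(R\arabic*),start=3]
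\item If $F(V)$ is semisimple under the slices, then for $\Lambda$ large enough $K$ is a finite group of order prime to $p$.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{thm:C}]
A Hopf $2$-cocycle on $\Oc(G)$ is a monoidal structure on the forgetful functor of $\Rep G$. So it is a dimension-preserving fibre functor $F$. It is \emph{minimal} when the associated cotriangular form is non-degenerate \cite{EG,G15}.

The slices of $c_{X,Y}$ are the operators on $X$ obtained by pairing the coaction, through this form, with the matrix coefficients of $Y$. Minimality therefore implies that a subspace stable under the slices for all $Y$ is a submodule. It suffices to test one faithful module $Y=V$, because stability passes to duals, tensor products and subquotients of $Y$. Hence simple $G$-modules are simple under the slices.

Put $n=\dim V$ and compose $F$ with restriction from $\GL(V)$. As $G$ is reductive, (R3) applies. Suppose $G^\circ$ is not a torus. Then $G$ has a simple module $X$ with $\dim X>j(n)$, and $X$ is a direct summand of a word. By (R2), the group $K$ has a simple module of dimension $\dim X$. But $K$ has an abelian subgroup of index at most $j(n)$, so its simple modules have dimension at most $j(n)$. This is a contradiction.
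\end{proof}

To apply the same method to spin models we must first reach a reductive group.

\begin{lemma}\label{lem:reductive}
Each connected component of $\Xc_n$ contains a model with a presentation $(G,F,S)$ such that $F(S)$ is semisimple under the slices of $F(\mathrm{flip})$.
\end{lemma}

\begin{proof}
Among all presentations of models in the component, choose one with $\dim G$ least. By proposition \ref{prop:pres} we may assume that transparent subspaces of $F(S)$ correspond to submodules. It is then enough to show that $G$ is reductive.

Suppose its unipotent radical $U$ is non-trivial. Each element of $\Lie U$ acts on $S$ as the commutator with a unique element that is traceless in every matrix block. This element is even and nilpotent. By Engel's theorem, these elements generate a nilpotent subalgebra $\mathfrak n$, which is $G$-stable.

Put $I_j=\mathfrak n^jS$ for $j>0$ and $I_j=S$ for $j\le0$, and define
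\[
S^{\ge i}=\{a\in S:aI_j\subset I_{i+j}\text{ for all }j\}.
\]
This is a $G$-stable algebra filtration by graded subspaces. The $I_j$ are graded right ideals. So there are orthogonal even idempotents $f_0,f_1,\dots$, with sum $1$, such that $I_j=\sum_{a\ge j}f_aS$. Then
\[
S^{\ge i}=\sum_{a-a'\ge i}f_aSf_{a'}.
\]
The filtration is thus split by an algebra grading. Hence $\gr S\cong S$ as superalgebras, and all structure maps of the spin model $S$ respect the filtration.

Since $\mathfrak n\subset S^{\ge1}$, the group $U$ acts trivially on $\gr S$. So $F(\gr S)$ has a presentation with a group of smaller dimension.

On the other hand, $F$ is exact, so $F(\gr S)$ is the associated graded of the filtered model $F(S)$. Split this filtration of vector spaces and rescale the piece of degree $i$ by $t^i$. This exhibits $F(\gr S)$ as the limit, as $t\to0$, of a family of models isomorphic to $F(S)$. It therefore lies in the same component, contradicting the choice of $G$.
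\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
Let $x=F(S)$ be the model given by lemma \ref{lem:reductive}. We show that $x$ lies in the Zariski closure of the finite models. Connected components are open, so the component of $x$ then contains a finite model, and lemma \ref{lem:deform} completes the proof.

Suppose instead that a polynomial $f$ vanishes on all finite models while $f(x)\ne0$. Take $V=S$ and compose $F$ with restriction from $\GL(V)$. The images under $F$ of the maps $m$, $1$, $\varepsilon$, $B$ and $\pi$ of $S$ are transparent. Adjoin to $\Lambda$ their entries, the numbers $R^{\pm1}$, the coefficients of $f$, and $1/f(x)$. By (R3) we obtain $K$ of order prime to $p$.

By (R1), the reductions of the five maps come from $K$-maps. The functor $F_W$ is faithful and monoidal, and it takes the flip to the reduction of $F(\mathrm{flip})$. These $K$-maps therefore satisfy the same identities as the original maps of $S$. They make $\Fb^n$ a separable superalgebra $S'$ with a symmetric form, on which $K$ acts by even automorphisms. The form must be $R\tr_{S'}$. By \eqref{eq:superflip}, the reduction of $x$ is $F_W(S')$.

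The algebra $S'$ is a sum of matrix algebras, so it lifts to $\mathfrak o$. The action on it of $K$ and of the parity automorphism, and the projective representation $W$, are homomorphisms from groups of order prime to $p$ into smooth group schemes. They lift to $\mathfrak o$, because the successive obstructions lie in second cohomology groups with coefficients in $\Fb$-vector spaces, and these vanish.

Taking $K$-invariants commutes with reduction. So the lift of $W$ is irreducible over $\Cb$, and its squared dimension is $|K|$. For the same reason, the lifted data define a model $x'$ over $\mathfrak o$ that reduces to $F_W(S')$. Over $\Cb$ it is a finite model.

In a lifted basis we have $x'\equiv x$ modulo $p$. Therefore $0=f(x')\equiv f(x)$ modulo $p$. This is impossible, since $f(x)$ is a unit in $\Lambda$.
\end{proof}

\section{Final remarks}

\subsection{Summary of results}

\begin{description}
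\item[The values of the invariant.] The partition functions of spin models are exactly the functions $Z_\kl$. For fixed $R$, the values on even spin structures already determine those on odd ones.
\item[The role of the algebra.] On an FHK algebra, every partition function comes from a finite group of central type. Bicharacters suffice for commutative algebras, but not in general.
\item[Twists of reductive groups.] Only those reductive groups whose identity component is a torus can carry a minimal Hopf $2$-cocycle. The cocycles of these groups are described in \cite{G26}.
\end{description}

\subsection{Future research directions}

Three problems are not settled here. For a fixed non-symmetric form we have the restrictions of theorem \ref{thm:A}, but not the exact list of partition functions. Example \ref{ex:sl2} shows that such a list must involve fibre functors that change dimensions. Next, theorem \ref{thm:B} describes crossings up to deformation rather than isomorphism, and its proof gives no explicit bound on $|K|$. Finally, we have not determined which partition functions occur on a given real algebra.

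\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem{FHK} M. Fukuma, S. Hosono and H. Kawai, Lattice topological field theory in two dimensions, \emph{Comm. Math. Phys.} 161 (1994).
\bibitem{T} S. O. G. Tavares, \emph{Spin state sum models in two dimensions}, PhD thesis, University of Nottingham, arXiv:1412.5506.
\bibitem{BT} J. W. Barrett and S. O. G. Tavares, Two-dimensional state sum models and spin structures, \emph{Comm. Math. Phys.} 336 (2015), arXiv:1312.7561.
\bibitem{EG} P. Etingof and S. Gelaki, On cotriangular Hopf algebras, \emph{Amer. J. Math.} 123 (2001).
\bibitem{Gun} S. Gunningham, Spin Hurwitz numbers and topological quantum field theory, \emph{Geom. Topol.} 20 (2016).
\bibitem{NR} S. Novak and I. Runkel, State sum construction of two-dimensional topological quantum field theories on spin surfaces, arXiv:1402.2839.
\bibitem{Tur} A. Turzillo, Diagrammatic state sums for 2D pin-minus TQFTs, arXiv:1811.12654.
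\bibitem{Del} P. Deligne, Cat\'egories tensorielles, \emph{Mosc. Math. J.} 2 (2002).
\bibitem{Wh} W. Whistler, Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank, arXiv:2607.27198.
\bibitem{Mov} M. V. Movshev, Twisting in group algebras of finite groups, \emph{Funct. Anal. Appl.} 27 (1993).
\bibitem{G26} S. Gelaki, Hopf $2$-cocycles for certain affine algebraic reductive groups, arXiv:2607.18599.
\bibitem{Wall} C. T. C. Wall, Graded Brauer groups, \emph{J. Reine Angew. Math.} 213 (1964).
\bibitem{G15} S. Gelaki, Twisting of affine algebraic groups, I, arXiv:1406.2987.
\bibitem{Bi} J. Bichon, The representation category of the quantum group of a non-degenerate bilinear form, \emph{Comm. Algebra} 31 (2003).
\bibitem{Ul} K.-H. Ulbrich, Fibre functors of finite dimensional comodules, \emph{Manuscripta Math.} 65 (1989).
\bibitem{Sch} H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras, \emph{Israel J. Math.} 72 (1990).
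\bibitem{KT} H. F. Kreimer and M. Takeuchi, Hopf algebras and Galois extensions of an algebra, \emph{Indiana Univ. Math. J.} 30 (1981).
\bibitem{Cas} J. W. S. Cassels, An embedding theorem for fields, \emph{Bull. Austral. Math. Soc.} 14 (1976).
\bibitem{Hab} W. J. Haboush, Reductive groups are geometrically reductive, \emph{Ann. of Math.} 102 (1975).
\bibitem{Cou} K. Coulembier, Monoidal abelian envelopes, \emph{Compos. Math.} 157 (2021).
\bibitem{DP} C. De Concini and C. Procesi, A characteristic free approach to invariant theory, \emph{Adv. Math.} 21 (1976).
\bibitem{Jan} J. C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, AMS, 2003.
\bibitem{Pro} C. Procesi, On a theorem of M. Artin, \emph{J. Algebra} 22 (1972).
\bibitem{Gsch} S. Gelaki, Module categories over affine group schemes, arXiv:1209.1155.
\bibitem{Is} I. M. Isaacs, \emph{Finite Group Theory}, AMS, 2008.
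\bibitem{Bou} N. Bourbaki, \emph{Lie Groups and Lie Algebras}, Chapter I, Springer, 1989.
\bibitem{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.
\end{thebibliography}

\end{document}
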